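\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sll}{s\ell}
\newcommand{\Mod}[1]{#1\text{-}Mod}
\newcommand{\wC}{\widehat{\C}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cog}{cog\`ebro\"ide}
\newcommand{\head}[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand{\subhead}[1]{\vspace{1ex}\noindent\emph{#1}}

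\title{Tannaka Duality for Open Localic Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubuc and Szyld deduced from Joyal-Tierney descent a Tannakian recognition theorem for the category of relations of a topos. They conjectured that it holds for every bounded complete category enriched in the category $\sll$ of sup-lattices which has an open and faithful fiber functor. We prove this, over any algebra in $\sll$ and with openness weakened to separability, and we find the exact completeness condition required.

We then show that recognition is one half of a duality: every coseparable \cog{} in $\sll$ is recovered from its dualizable comodules. Finally we remove the fiber functor from the hypotheses. Every bounded Cauchy complete rigid tensor $\sll$-category is Tannakian, and it is the category of representations of an open localic groupoid if and only if it is cartesian. These cartesian categories classify all open localic groupoids, \'etale complete or not, up to Morita equivalence. Reconstruction fails for a non-open groupoid with eight arrows.
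\end{abstract}

\noindent\textbf{Introduction}

\head{Galois context.}
Joyal and Tierney \cite{JT} proved that every Grothendieck topos $\E$ receives an open surjection $q\colon shB\to\E$ from a localic topos, and that $q$ presents $\E$ as the topos $\beta^G$ of discrete actions of an open localic groupoid $G$. Descent also holds along proper surjections \cite{MV} and along triquotient maps of locales \cite{Pl}. Only the \'etale complete groupoids are recovered from their discrete actions \cite{Mo}. For instance, the group $\mathbb{R}$ acts trivially on every set.

\head{Tannakian context over $\sll$.}
Let $B$ be an algebra in $\sll$, and $(\Mod B)_0$ a full subcategory of the category $(\Mod B)_r$ of modules having a dual. An $\sll$-functor $T$ from a bounded $\sll$-category $\A$ to $(\Mod B)_0$ determines a \cog{} $L=End^\wedge(T)$ and a lifting to its comodules:
$$
\xymatrix@R=3.5ex{\A \ar[rr]^{\wT} \ar[rd]_{T} && Cmd_0(L) \ar[ld]^{U} \\ & (\Mod B)_0}
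$$
Dubuc and Szyld \cite{DS} showed that for $T=Rel(q^*)$, with values in the discrete modules, this is a translation of the Galois context. From \cite{JT} and \cite{Pi} they obtained their main theorem \cite[6.4, 6.7]{DS}: \emph{if $\A$ is a bounded complete distributive category of relations and $T$ is an open and faithful morphism, then $\wT$ is an equivalence.} They conjectured the same for arbitrary bounded complete $\sll$-categories (\cite[Introduction]{DS}; the statement \cite[6.10]{DS} omits the word ``complete'').

\head{Recognition.}
We call $T$ \emph{separable} if its action on arrows has a natural linear retraction. Open faithful functors are separable. We prove (theorem \ref{recognition}): \emph{if $T$ is separable, then $\wT$ is full and faithful, and the category $Cmd_r(L)$ of comodules whose module has a dual is the Cauchy completion of $\A$.} It follows that $\wT$ is an equivalence when $\A$ has coproducts and splits the idempotents that become split in $(\Mod B)_0$. For discrete modules this condition is also necessary. The conjecture is therefore true whether ``complete'' refers to all idempotents or, as for relations, to the symmetric ones. It is false if completeness is omitted.

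\head{Reconstruction.}
The \cog s obtained in this way are coseparable. Conversely (theorem \ref{duality}): \emph{every coseparable \cog{} $L$ is the \cog{} of endomorphisms of the forgetful functor on $Cmd_r(L)$.} This applies to $L=\OO(G)$ for every open localic groupoid $G$. Thus the information lost by the discrete actions is all present in the dualizable ones. Over Sets, every localic group is recovered from its actions on completely distributive lattices; in the case of $\mathbb{R}$, one of these is the action by translations on the chain $[-\infty,\infty]$.

\head{Categories without a given fiber functor.}
Deligne \cite[7.1]{De} characterizes Tannakian categories in characteristic zero by a condition on dimensions. Over $\sll$ no such condition is needed (theorem \ref{intrinsic}): \emph{every bounded Cauchy complete rigid tensor $\sll$-category is of the form $Cmd_r(L)$ for a coseparable Hopf algebroid $L$. It is of the form $Cmd_r(\OO(G))$ for an open localic groupoid $G$ if and only if it is cartesian, and then it determines $G$ up to Morita equivalence.} A distributive category of relations is a cartesian $\sll$-category whose objects are discrete. So the representation theorem of Joyal and Tierney extends to the case in which the objects merely have duals, and the extension accounts for all open groupoids. For these categories we also prove recognition for every fiber functor which is a cover for effective descent (theorem \ref{covers}). This includes the proper and triquotient cases.

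\head{On the relations with earlier work.}
The method of section \ref{sec:sep} is the standard one for separable functors \cite{NVV}, \cite{JaT}, \cite{Me}; for commutative algebras in $\sll$ it goes back to \cite[II.5]{JT}. The product on a coseparable \cog{} is known over rings \cite{BKW}, \cite{BV}. The two steps which depend on the idempotency of suprema are propositions \ref{projective} and \ref{existence}. The first adapts the presentation of completely distributive lattices by idempotent relations \cite{RW}, \cite{St}. The second is modeled on Deligne's splitting algebras and on the spaces of enumerations of \cite{JT}. The closest reconstruction theorem we know is Chen's representation of open Polish groupoids by metric structures \cite{Ch}. Descent arguments like those of section \ref{sec:loc} are used for other kinds of bundles in \cite{HT}, \cite{MW}.

We do not characterize, among all fiber functors, those for which $\wT$ is an equivalence. For tensor functors, separability is necessary if one asks for all comodules (proposition \ref{trace}), but not if one asks only for the dualizable ones (remark \ref{topoi}).

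\head{The content of the paper.}

\subhead{Notation.} We keep the notation of \cite{JT} and \cite{DS}. A locale $B$ is a particular commutative algebra in $\sll$, and $\overline{B}$ is its space. The proofs use neither choice nor excluded middle, so they hold over any base topos, with families indexed by its objects. A natural number object is needed for proposition \ref{existence} and its consequences. The examples and corollary \ref{groups} are over Sets. An equivalence is a full, faithful and essentially surjective functor.

\subhead{Section \ref{sec:prel}.} We fix the definitions and write the Tannakian context as an adjunction.

\subhead{Section \ref{sec:sep}.} We show that this adjunction is comonadic when $T$ is separable.

\subhead{Section \ref{sec:cosep}.} We construct a projective generator for the comodules of a coseparable \cog, and deduce reconstruction.

\subhead{Section \ref{sec:tensor}.} We construct a fiber functor on any bounded Cauchy complete rigid tensor $\sll$-category.

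\subhead{Section \ref{sec:loc}.} We relate cartesian $\sll$-categories with localic groupoids, and give the counterexample.

\subhead{Section \ref{sec:main}.} We assemble these results.

\section{Preliminaries on $\sll$-categories}\label{sec:prel}

\begin{para}
A map of sup-lattices is \emph{linear} if it preserves suprema. A linear map $g$ has a right adjoint $g_*$, and $gg_*=1$ if $g$ is surjective. The duality $M\mapsto M^{op}\cong\sll(M,\Omega^{op})$, $g\mapsto g_*$, exchanges injections and surjections \cite[I]{JT}. In an $\sll$-category coproducts are also products. They are characterized by equations between the injections and the projections, so every $\sll$-functor preserves them \cite[section 1]{Pi}. We write $M^{(S)}$ for a coproduct of copies of $M$.
\end{para}

\begin{definition}
A full subcategory $\C$ \emph{generates} an $\sll$-category $\A$ if every identity $1_Y$ is a supremum of composites $r_is_i\colon Y\to C_i\to Y$ with $C_i\in\C$. We say that $\A$ is \emph{bounded} if it is generated by a small $\C$, and \emph{Cauchy complete} if it has coproducts and its idempotents split.
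\end{definition}

\begin{para}\label{cauchy} {\bf The Cauchy completion.}
Let $\C$ be small and generate $\A$. Let $\wC$ be the category of $\sll$-functors $\C^{op}\to\sll$, and $h\colon\A\to\wC$ the functor $hY=\A(-,Y)$. It is full and faithful, since $\varphi\mapsto\bigvee_i\varphi(r_i)s_i$ is inverse to its action on arrows. The $r_i$ and $s_i$ exhibit $hY$ as a retract of $\bigoplus_i hC_i$. The retracts of coproducts of representables are the projective objects of $\wC$, and they form the \emph{Cauchy completion} of $\A$.

The equation $1_Y=\bigvee_i r_is_i$ also shows that natural transformations between $\sll$-functors on $\A$, and the coends below, may be computed on $\C$ (cf.\ \cite[6.9]{DS}).
\end{para}

\begin{para}\label{context} {\bf The Tannakian context.}
Let $B$ be an algebra in $\sll$, not necessarily commutative. For a left module $M$ put $M^\wedge=Hom_B(M,B)$. For $y\in N$ and $\xi\in M^\wedge$ let $y\xi\colon M\to N$ be the map $m\mapsto\xi(m)y$. The module $M$ has a dual if and only if it has a \emph{dual basis}, $1_M=\bigvee_i m_i\xi_i$, that is, if and only if it is projective. In this case $Hom_B(M,-)=M^\wedge\otimes_B-$. When $B$ is a locale, the \emph{discrete} modules form a full subcategory of $(\Mod B)_r$ equivalent to $Rel(shB)$ \cite[section 4]{DS}.

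A \emph{fiber functor} is an $\sll$-functor $T\colon\A\to(\Mod B)_r$. For bounded $\A$, the bimodule $L=End^\wedge(T)=\int^Y TY\otimes TY^\wedge$ is generated by elements $[Y,y,\xi]$, subject to $[Z,Tf(y),\zeta]=[Y,y,\zeta\circ Tf]$. It is a \emph{\cog}, that is, a coalgebra in $B$-bimodules. In terms of a dual basis of $TY$, its counit, its comultiplication and the coaction defining $\wT Y$ are
$$
e[Y,y,\xi]=\xi(y),\qquad c[Y,y,\xi]=\bigvee_i[Y,y,\xi_i]\otimes[Y,y_i,\xi],\qquad \rho(y)=\bigvee_i[Y,y,\xi_i]\otimes y_i
$$
(see \cite[Appendix A]{DS}). We write $Cmd(L)$ for the category of all left comodules, and $Cmd_r(L)$, $Cmd_0(L)$ for those whose module lies in $(\Mod B)_r$, $(\Mod B)_0$. Forgetful functors are denoted $U$.

There is an adjunction $T_!\dashv T^*$ between $\wC$ and $\Mod B$, given by
$$
T_!F=\int^{C}TC\otimes FC,\qquad T^*M=Hom_B(T-,M).
$$
Since each $TC$ has a dual, its comonad $T_!T^*$ is $L\otimes_B-$, and
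$$
(T^*T_!F)(C)=\int^{D}Hom_B(TC,TD)\otimes FD ,
$$
with unit $\eta_F(x)=1_{TC}\otimes x$. The comparison functor $T^\sharp\colon\wC\to Cmd(L)$ satisfies $T^\sharp h\cong\wT$.
\end{para}

\begin{definition}
An $\sll$-functor $T\colon\A\to\mathcal{B}$ is \emph{separable} if there are linear maps $\tau\colon\mathcal{B}(TY,TZ)\to\A(Y,Z)$ such that
$$
\tau(Tg\circ u\circ Tf)=g\circ\tau(u)\circ f,\qquad \tau(1)=1 .
$$
It is \emph{open} (cf.\ \cite[4.1]{Pi}) if the maps $\A(Y,Z)\to\mathcal{B}(TY,TZ)$ have left adjoints $\tau$ satisfying the first equation.
\end{definition}

If $\tau\dashv T$ then $T\tau T=T$. Hence $T$ is open and faithful if and only if it is separable by means of a $\tau$ with $u\leq T\tau(u)$.

\begin{definition}
A \cog{} $L$ is \emph{coseparable} if there is a bimodule map $\gamma\colon L\otimes_BL\to L$ such that
\begin{equation}\label{cosep}
\gamma c=1,\qquad (1\otimes\gamma)(c\otimes1)=c\gamma=(\gamma\otimes1)(1\otimes c).
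\end{equation}
It is \emph{open} if $\gamma$ can be chosen so that, in addition, $1\leq c\gamma$.
\end{definition}

\section{Separable fiber functors}\label{sec:sep}

Let $\A$ be bounded and $T$ a separable fiber functor. The naturality of $\tau$ says that the formula $\nu_F(u\otimes x)=F(\tau u)(x)$ defines an arrow $\nu_F\colon T^*T_!F\to F$ of $\wC$. It is natural in $F$, and $\nu\eta=1$. If $T$ is open, then $u\otimes x\leq T\tau(u)\otimes x=1\otimes F(\tau u)(x)$, so $1\leq\eta\nu$.

\begin{proposition}\label{comonadic}
The functor $T^\sharp\colon\wC\to Cmd(L)$ is an equivalence, and $T^\sharp F\in Cmd_r(L)$ if and only if $F$ is projective.
\end{proposition}

\begin{proof}
Put $S=T^*T_!$. Each arrow $f$ of $\wC$ is a retract of $Sf$, so $T_!$ reflects isomorphisms. By Beck's theorem it remains to show, for each comodule $(M,\rho)$, that $T_!$ preserves the equalizer of the arrows
$$
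f=\eta_N,\ \ g=T^*\rho\colon\ N\longrightarrow SN,\qquad\text{where } N=T^*M .
$$
Coassociativity gives $Sg\circ g=Sf\circ g$. By naturality of $\nu$,
$$
g\,\nu_N\, g=\nu_{SN}\circ Sg\circ g=\nu_{SN}\circ Sf\circ g=f\,\nu_N\, g .
$$
Since $\nu_Nf=1$, the arrow $\nu_Ng$ is idempotent. Split it as $iq$ with $qi=1$. Then $fi=gi$, and $i,q,\nu_N$ form a split equalizer, which any functor preserves.

Clearly $T_!$ preserves projectives. Conversely, suppose that $T_!F$ is projective, and let $g\colon F'\to F$ be an epimorphism from a coproduct of representables. Then $T_!g$ is surjective, so it has a section $s$. The composite $\nu_{F'}\circ T^*s\circ\eta_F$ is a section of $g$.
\end{proof}

\begin{proposition}\label{Lcosep}
The \cog{} $L$ is coseparable. It is open if $T$ is open.
\end{proposition}

\begin{proof}
We have $L=T_!T^*B$ and $c=T_!\eta_{T^*B}$. Put $\gamma=T_!\nu_{T^*B}$. Then $\gamma c=1$, and $1\leq c\gamma$ in the open case. Explicitly, with $f=\tau(y\xi)\colon C\to D$,
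$$
\gamma([C,x,\xi]\otimes[D,y,\zeta])=[C,x,\zeta\circ Tf]=[D,Tf(x),\zeta].
$$
Thus $\gamma$ is a bimodule map. Applying $c$ to the first expression gives $c\gamma=(1\otimes\gamma)(c\otimes1)$, and applying it to the second gives $c\gamma=(\gamma\otimes1)(1\otimes c)$.
\end{proof}

The next lemma compares the two notions of completeness. An \emph{involution} is an identity-on-objects $\sll$-functor $(-)^\circ\colon\A^{op}\to\A$ with $f^{\circ\circ}=f$.

\begin{lemma}\label{symmetric}
Let $\A$ have an involution, and suppose that its symmetric idempotents split. Let $T\colon\A\to Rel(shB)$ be a faithful $\sll$-functor preserving the involution and binary infima. Then an idempotent $p$ of $\A$ splits if $Tp$ does.
\end{lemma}

\begin{proof}
Write $Tp=rs$ with $sr=1$, and argue in the internal language of $shB$. Denote the transitive relation $Tp$ by $\prec$. Then $x\prec x'$ means that $x\,s\,y\,r\,x'$ for some $y$, and $y=y'$ means that $y\,r\,x\,s\,y'$ for some $x$. We deduce two facts.
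\begin{itemize}
\item If $x\prec x'$, then $x\prec z\prec z\prec x'$ for some $z$. Indeed, given a witness $y$, take $z$ with $y\,r\,z\,s\,y$.
\item If $x\prec x\prec x'\prec x'$, then $x'\prec x$, because the three witnesses are equal.
\end{itemize}
Put $p'=p\wedge p^\circ$. The relation $Tp'$ is symmetric and transitive, hence idempotent. By faithfulness $p'$ is a symmetric idempotent, and the two facts give $pp'p=p$ and $p'pp'=p'$. Write $p'=jq$ with $qj=1$. Then $p=(pj)(qp)$, and $(qp)(pj)=qp'pp'j=1$.
\end{proof}

\section{Coseparable \cog s}\label{sec:cosep}

In this section $L$ is any coseparable \cog{} over $B$. We regard $L\otimes_BM$ as a comodule by means of $c\otimes1$.

\begin{para}\label{action} {\bf The action of $L$ on its comodules.}
Put $\delta=e\gamma$. Composing \eqref{cosep} with $1\otimes e$ and with $e\otimes1$ gives $(1\otimes\delta)(c\otimes1)=\gamma=(\delta\otimes1)(1\otimes c)$. For a comodule $M$ define
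$$
\alpha_M=(\delta\otimes1)(1\otimes\rho)\colon L\otimes_BM\longrightarrow M,\qquad l*m=\alpha_M(l\otimes m).
$$
Then $\alpha$ is natural in $M$, $\alpha_L=\gamma$, and $\alpha\rho=1$. Moreover $\alpha$ is a comodule morphism:
$$
\rho\alpha=(\delta\otimes1\otimes1)(1\otimes c\otimes1)(1\otimes\rho)=(\gamma\otimes1)(1\otimes\rho)=(1\otimes\alpha)(c\otimes1).
$$
So for each $m\in M$ the map $r_m\colon L\to M$, $l\mapsto l*m$, is a comodule morphism. Naturality of $\alpha$ with respect to $r_m$ gives $(l*l')*m=l*(l'*m)$. Since $\alpha\rho=1$, every element of $M$ is a supremum of elements $l*m$.
\end{para}

\begin{lemma}\label{Usep}
The functor $U\colon Cmd(L)\to\Mod B$ is separable. It is open if $L$ is open.
\end{lemma}

\begin{proof}
For a module map $u\colon M\to N$, put $\tau(u)=\alpha_N(1\otimes u)\rho_M$. This is a composite of comodule morphisms. It is linear and natural in $u$, and $\tau(1)=1$.

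Let $L$ be open. On the comodule $L\otimes_BN$ we have $\rho\alpha=c\gamma\otimes1\geq1$. Since $N$ is a retract of this comodule and $\rho\alpha$ is natural, $\rho_N\alpha_N\geq1$. Therefore $u=(e\otimes1)(1\otimes u)\rho_M\leq(e\otimes1)\rho_N\alpha_N(1\otimes u)\rho_M=\tau(u)$.
\end{proof}

\begin{proposition}\label{projective}
There is a comodule $P\in Cmd_r(L)$, projective with respect to surjective comodule morphisms, with a surjective morphism $\pi\colon P\to L$.
\end{proposition}

\begin{proof}
For $k,j\in L$ put $E_{kj}=\bigvee\{l\in L\mid l*j\leq k\}$, so that $l\leq E_{kj}$ if and only if $l*j\leq k$. We claim that
\begin{equation}\label{matrix}
\bigvee_jE_{kj}*j=k,\qquad\qquad \bigvee_jE_{kj}*E_{ji}=E_{ki}.
\end{equation}
The inequalities $\leq$ follow from the definition and associativity. For the first $\geq$, write $k$ as a supremum of products $l*j$; in each of them $l\leq E_{kj}$. For the second, write $E_{ki}$ as a supremum of products $l*l'$. Given one of them, put $j=l'*i$. Then $l'\leq E_{ji}$. Also $l*j=(l*l')*i\leq k$, so $l\leq E_{kj}$. This proves the claim.

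Consider the comodule $L^{(L)}$ of families $x=(x_k)_{k\in L}$, on which $*$ acts coordinatewise, and its elements $E_k=(E_{ki})_{i\in L}$. For any family $(n_k)$ in a comodule $N$, the map $x\mapsto\bigvee_kx_k*n_k$ is a comodule morphism $L^{(L)}\to N$, by \ref{action}. In particular we have morphisms
$$
p(x)=\bigvee_kx_k*E_k,\qquad\qquad \pi(x)=\bigvee_kx_k*k .
$$
By \eqref{matrix}, $p(E_k)=E_k$ and $\pi(E_k)=k$. Hence $p$ is idempotent. Its image $P$ is a comodule containing all the $E_k$, and $\pi\colon P\to L$ is surjective.

Let $g\colon N\to N'$ and $f\colon P\to N'$ be comodule morphisms, with $g$ surjective. Put $f'(x)=\bigvee_kx_k*g_*f(E_k)$. For $x\in P$ we have $gf'(x)=\bigvee_kx_k*f(E_k)=f(p(x))=f(x)$. Thus $P$ is projective.

Finally, let $v\colon B^{(P)}\to P$ be the canonical surjection of modules. The comodule morphism $\rho\colon P\to L\otimes_BP$ lifts along $1\otimes v$ to some $f'\colon P\to L\otimes_BB^{(P)}$. Then $(e\otimes1)f'$ is a $B$-linear section of $v$, so $P\in Cmd_r(L)$.
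\end{proof}

\begin{proposition}\label{reconstruction}
The category $Cmd_r(L)$ is bounded and Cauchy complete. For its forgetful functor $U$, the canonical morphism of \cog s
$$
\theta\colon End^\wedge(U)\longrightarrow L,\qquad [M,m,\xi]\mapsto(1\otimes\xi)\rho(m),
$$
is an isomorphism.
\end{proposition}

\begin{proof}
Coproducts and splittings of idempotents are computed in $\Mod B$ and preserve projective modules, so $Cmd_r(L)$ is Cauchy complete. For any comodule $N$, the morphisms $r_n\pi$ define a surjection $g\colon Q=P^{(N)}\to N$. If $N\in Cmd_r(L)$, then $g$ has a $B$-linear section $u$, and $\tau(u)$ is a section in $Cmd_r(L)$. Thus $P$ generates $Cmd_r(L)$.

For any comodule $N$, let $\Phi N$ be the quotient of the sup-lattice $P\otimes Cmd(L)(P,N)$ by the relations $a(x)\otimes f=x\otimes fa$, for $a$ an endomorphism of $P$. Let $\theta_N\colon\Phi N\to N$ be the evaluation. Since $Cmd(L)(P,L)\cong P^\wedge$, we have $\Phi L=End^\wedge(U)$ and $\theta_L=\theta$. We show that every $\theta_N$ is bijective.

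This is clear for $P$, and it follows for $Q$ because $\Phi$ is an $\sll$-functor. Put $w=\Phi(g)\theta_Q^{-1}\colon Q\to\Phi N$. Then $\theta_Nw=g$, so $\theta_N$ is surjective. Also $w$ is surjective, since $P$ is projective. For $f\colon P\to Q$ and $x\in P$ we have $w(f(x))=x\otimes gf$. Taking $f=r_z\pi$, with $z\in Q$, gives
$$
w(\pi(x)*z)=x\otimes r_{g(z)}\pi .
$$
As $\pi$ is surjective, $w(l*z)$ depends only on $l$ and $g(z)$. So there is a linear map $w'\colon L\otimes_BN\to\Phi N$ with $w'(1\otimes g)=w\alpha_Q$. Then
$$
w'\rho_N\theta_Nw=w'\rho_Ng=w'(1\otimes g)\rho_Q=w\alpha_Q\rho_Q=w .
$$
Hence $w'\rho_N\theta_N=1$, and $\theta_N$ is injective.
\end{proof}

\section{The construction of tensor fiber functors}\label{sec:tensor}

\begin{para}\label{hopf}
A \emph{tensor} $\sll$-category is a symmetric monoidal one whose tensor product is an $\sll$-functor in each variable. It is \emph{rigid} if each object $Y$ has a dual $Y^\vee$. We denote the unit by $I$, and take $I\in\C$. A \emph{tensor fiber functor} is a strong symmetric monoidal fiber functor over a commutative algebra $B$.

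We use the following formal facts of Tannaka theory (\cite[section 6]{De}, \cite{Sc}, \cite[Appendix A]{DS}). If $T$ is a tensor fiber functor on a bounded rigid $\A$, then $L$ is a commutative Hopf algebroid, with
$$
[Y,y,\xi]\,[Z,z,\zeta]=[Y\otimes Z,\,y\otimes z,\,\xi\otimes\zeta],
$$
and $\wT$ is a tensor functor. For any commutative Hopf algebroid $L$, the category $Cmd_r(L)$ is a rigid tensor category, and $\theta$ respects the Hopf algebroid structures. A coaction on $M$ amounts to an isomorphism, satisfying the cocycle condition, between the extensions of $M$ along the two maps $B\to L$.
\end{para}

\begin{proposition}\label{trace}
For a tensor fiber functor $T$ on a bounded rigid $\A$, the following are equivalent:
\begin{enumerate}
\item[(a)] there are linear maps $\sigma_Y\colon TY\to\A(I,Y)$, natural in $Y$, with $\sigma_I(1)=1_I$;
\item[(b)] $T$ is separable;
\item[(c)] $T^\sharp\colon\wC\to Cmd(L)$ is an equivalence;
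\item[(d)] $T_!$ is faithful.
\end{enumerate}
If in (a) we have $y\leq T(\sigma_Yy)(1)$ for all $y\in TY$, then $T$ is open and faithful.
\end{proposition}

\begin{proof}
Assume (a), and define $\tau$ as the natural composite
$$
Hom_B(TY,TZ)\cong T(Y^\vee\otimes Z)\xrightarrow{\ \sigma\ }\A(I,Y^\vee\otimes Z)\cong\A(Y,Z).
$$
Under these isomorphisms the action of $T$ on arrows is $f\mapsto Tf(1)$, and $\sigma(Tf(1))=f\sigma_I(1)=f$. This gives (b) and the last assertion. Proposition \ref{comonadic} shows that (b) implies (c), and clearly (c) implies (d).

Assume (d). Then the unit $\eta$ is pointwise injective. Let $J\in\wC$ be given by $JC=\A(I,C)^{op}$, and apply $\sll(-,\Omega^{op})$ to the injection $JI\to(T^*T_!J)(I)=\int^CTC\otimes JC$. We obtain a surjection $Nat(T,\A(I,-))\to\A(I,I)$, namely $\sigma\mapsto\sigma_I(1)$. This gives (a).
\end{proof}

\begin{definition}[cf.\ \cite{CW}]
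A tensor $\sll$-category is \emph{cartesian} if each object carries a cocommutative comonoid structure $\Delta\colon Y\to Y\otimes Y$, $d\colon Y\to I$, such that:
\begin{itemize}
\item the structure on $I$ is trivial, and that on $Y\otimes Z$ is the tensor product of those on $Y$ and $Z$;
\item $\Delta f\leq(f\otimes f)\Delta$ and $df\leq d$ for every arrow $f$;
\item $\Delta$ and $d$ have right adjoints $\nabla$ and $\top$ in the category.
\end{itemize}
\end{definition}

Taking adjoints, $(Y,\nabla,\top)$ is a commutative monoid. Every $f$ satisfies
\begin{equation}\label{mate}
f\nabla\ \leq\ \nabla\Delta f\nabla\ \leq\ \nabla(f\otimes f)\Delta\nabla\ \leq\ \nabla(f\otimes f),
\end{equation}
and every $f\colon I\to I$ satisfies $f\leq1$. The following facts are essentially in \cite{CW}, \cite{RW}.

\begin{lemma}\label{cartesian}
\begin{enumerate}
\item In a cartesian $\sll$-category, left adjoints are comonoid morphisms. Tensor $\sll$-functors between cartesian $\sll$-categories preserve $\Delta$, $d$, $\nabla$ and $\top$.
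\item Splitting the idempotents of a cartesian $\sll$-category gives a cartesian $\sll$-category.
\item If $B$ is a locale, then $(\Mod B)_r$ is cartesian, and each of its objects is a locale over $B$ with product $\nabla$ and unit $\top$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $f\dashv g$, then $(f\otimes f)\Delta\leq(f\otimes f)\Delta gf\leq(fg\otimes fg)\Delta f\leq\Delta f$, and $d\leq dgf\leq df$. Now let $(\Delta',d')$ be another comonoid structure on $Y$ whose arrows are left adjoints. Then $d'=d$ and $\Delta_{Y\otimes Y}\Delta'=(\Delta'\otimes\Delta')\Delta$. Composing with $1\otimes d\otimes d\otimes1$ gives $\Delta'=\Delta$. This uniqueness proves the second assertion.

2. On the object defined by an idempotent $p$, put $\Delta'=(p\otimes p)\Delta p$, $d'=dp$, $\nabla'=p\nabla(p\otimes p)$ and $\top'=p\top$. We use $\Delta p\leq(p\otimes p)\Delta$ and $dp\leq d$ throughout. Both iterates of $\Delta'$ are bounded above and below by $p^{\otimes3}(\Delta\otimes1)\Delta p$, and $(d'\otimes p)\Delta'$ is bounded above and below by $p$. Also $p\leq\nabla'\Delta'$, $\Delta'\nabla'\leq p\otimes p$, $p\leq\top'd'$ and $d'\top'\leq1$. The remaining axioms are inherited directly.

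3. The free modules form a cartesian category, with $\Delta x=x\otimes x$ and $dx=1$ on basis elements, because $b^2=b\leq1$ in $B$. Now apply 2. An element $m$ of $M$, regarded as an arrow $B\to M$, satisfies $m\leq\nabla\Delta m\leq\nabla(m\otimes m)$ and $m\leq\top dm\leq\top$. A commutative algebra in which every element satisfies $m\leq m^2$ and $m\leq1$ is a locale \cite[III.1]{JT}.
\end{proof}

\begin{proposition}\label{existence}
Every bounded Cauchy complete rigid tensor $\sll$-category $\A$ has a separable tensor fiber functor. If $\A$ is cartesian, it has an open and faithful one over a locale.
\end{proposition}

\begin{proof}
Let $X$ be the coproduct of the objects of $\C$. Every object is a retract of a coproduct of copies of $X$. Let $\eps\colon X\otimes X^\vee\to I$ and $\kappa\colon I\to X^\vee\otimes X$ be the duality. We shall adjoin a countable dual basis for $X$.

\subhead{Step 1: one pair of elements.} We need an object $V$ with a commutative associative product $\mu$ (no unit is required), and arrows $a\colon X\to V$, $b\colon X^\vee\to V$, $\omega\colon V\to I$, such that $p=\mu(a\otimes b)$ satisfies
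\begin{equation}\label{seed}
\omega p=\eps,\qquad\qquad \omega\mu(V\otimes p)\leq\omega\otimes\eps .
\end{equation}
In general, take $V=X\oplus X^\vee\oplus(X\otimes X^\vee)$, with $a$ and $b$ the first two injections, and $\omega=(0,0,\eps)$. Let $\mu$ be the third injection on the summand $X\otimes X^\vee$ of $V\otimes V$, its composite with the symmetry on $X^\vee\otimes X$, and zero elsewhere. All triple products vanish, so $\mu$ is associative and \eqref{seed} holds.

If $\A$ is cartesian, take instead $V=X\otimes X^\vee$, $\mu=\nabla_V$, $a=X\otimes\top$, $b=\top\otimes X^\vee$ and $\omega=\eps$. Then $p=1$, and \eqref{mate} gives $\omega\mu\leq\omega\otimes\omega$. So \eqref{seed} holds again.

\subhead{Step 2: countably many pairs.} Let $R=\bigoplus_SV^{\otimes S}$, where $S$ ranges over the finite subsets of $\mathbb{N}$, with injections $i_S$. It is a commutative algebra in $\A$, with unit $u=i_\emptyset$. Its product $m$ maps $V^{\otimes S}\otimes V^{\otimes S'}$ to $V^{\otimes(S\cup S')}$, by applying $\mu$ at each index of $S\cap S'$. Define $\omega\colon R\to I$ to be $\omega^{\otimes S}$ on $V^{\otimes S}$, so that $\omega u=1$. Put $a_n=i_{\{n\}}a$ and $b_n=i_{\{n\}}b$. Then
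\begin{equation}\label{fresh}
\bigvee_n\omega m\bigl(R\otimes m(a_n\otimes b_n)\bigr)=\omega\otimes\eps\ \colon\ R\otimes X\otimes X^\vee\longrightarrow I .
\end{equation}
Indeed, restrict to the summand $V^{\otimes S}$ of $R$ and use \eqref{seed}. The $n$-th term equals $\omega^{\otimes S}\otimes\eps$ if $n\notin S$, and is at most $\omega^{\otimes S}\otimes\eps$ if $n\in S$. Some $n$ lies outside $S$.

\subhead{Step 3: the functor.} For $y\colon Y\to R$ put $[y]=\omega m(R\otimes y)\in\A(R\otimes Y,I)$. These elements form a sup-lattice $HY$, which is a quotient of $\A(Y,R)$. The formula $Hf[y]=[yf]$ defines an $\sll$-functor $H\colon\A^{op}\to\sll$. Put
$$
[y]\cdot[z]=[m(y\otimes z)]\in H(Y\otimes Z).
$$
The right side equals $[z]\circ(m(R\otimes y)\otimes Z)$, so it depends on $z$ only through $[z]$. By commutativity the same holds for $y$. Thus $H$ is lax symmetric monoidal. It follows that $B=HI$ is a commutative algebra with unit $[u]$, that $H$ takes values in $\Mod B$, and that the product gives natural maps $\phi_{Y,Z}\colon HY\otimes_BHZ\to H(Y\otimes Z)$.

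Equation \eqref{fresh} says that $\bigvee_n[a_n]\cdot[b_n]=H\eps(1)$. For $w\in H(X\otimes Z)$, put $\langle n,w\rangle=H(\kappa\otimes Z)([b_n]\cdot w)\in HZ$. The triangular equation gives
$$
\bigvee_n[a_n]\cdot\langle n,w\rangle=H(X\otimes\kappa\otimes Z)\,H(\eps\otimes X\otimes Z)(w)=w .
$$
So $\psi(w)=\bigvee_n[a_n]\otimes\langle n,w\rangle$ defines a section of $\phi_{X,Z}$. For $x\in HX$ and $z\in HZ$ we have $\langle n,x\cdot z\rangle=\langle n,x\rangle z$ with $\langle n,x\rangle\in B$. Hence $\psi(x\cdot z)=x\otimes z$, by the case $Z=I$ of the last display. Therefore $\phi_{X,Z}$ is invertible. Passing to coproducts and retracts, so is every $\phi_{Y,Z}$.

Thus $TY=H(Y^\vee)$ is a tensor functor to $\Mod B$. It preserves duals, so it is a fiber functor. The maps
$$
HY\longrightarrow\A(Y,I),\qquad [y]\mapsto[y]\circ(u\otimes Y)=\omega y,
$$
are linear and natural, and send $[u]$ to $1_I$. By proposition \ref{trace}, $T$ is separable.

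\subhead{Step 4: the cartesian case.} From $\omega\mu\leq\omega\otimes\omega$ we get $\omega m\leq\omega\otimes\omega$, summand by summand. Hence $[y]\leq\omega\otimes\omega y=[u\omega y]$ for all $y$. By proposition \ref{trace}, $T$ is open and faithful. For $y\colon I\to R$ we have $\omega y\leq1$, and so $[y]\leq1$ in $B$.

Each $i_S$ is left adjoint to the corresponding projection. By lemma \ref{cartesian},
$$
m\Delta_Ri_S=m(i_S\otimes i_S)\Delta=i_S\nabla\Delta\geq i_S ,
$$
where $\Delta$ and $\nabla$ are those of $V^{\otimes S}$. Hence $1_R\leq m\Delta_R$. For $y\colon I\to R$ this gives $y\leq m\Delta_Ry\leq m(y\otimes y)$, so $[y]\leq[y]^2$. Therefore $B$ is a locale.
\end{proof}

\section{Localic groupoids}\label{sec:loc}

A localic groupoid $G$, with space of objects $G_0$, is the same as a Hopf algebroid in which $L=\OO(G)$ and $B=\OO(G_0)$ are locales. We put $Rep(G)=Cmd_r(\OO(G))$. A map of spaces is \emph{open} if its inverse image has a left adjoint which is a module map \cite[V]{JT}, and $G$ is \emph{open} if its source and target maps are open.

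\begin{proposition}\label{RepG}
For any localic groupoid $G$, the category $Rep(G)$ is cartesian. If $G$ is open, then $\OO(G)$ is an open \cog.
\end{proposition}

\begin{proof}
By lemma \ref{cartesian}, the arrows $\Delta$, $d$, $\nabla$, $\top$ of a module with a dual are preserved by both extensions of scalars along $B\to L$, and they commute with isomorphisms. By \ref{hopf}, for an object of $Rep(G)$ they are comodule morphisms. The axioms are then inherited from $(\Mod B)_r$.

Let $G$ be open. The composition $G\times_{G_0}G\to G$ is isomorphic to a pullback of the target map, so it is open. Let $\gamma$ be the left adjoint of its inverse image $c$. It is a bimodule map, $1\leq c\gamma$, and $\gamma c=1$ because $c$ is injective. In a groupoid the square expressing associativity is a pullback. The Beck-Chevalley condition for open maps \cite[V.4]{JT}, applied to this square in both directions, gives the remaining equations of \eqref{cosep}.
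\end{proof}

\begin{proposition}\label{Llocale}
Let $T$ be a tensor fiber functor, over a locale $B$, on a bounded rigid cartesian $\A$. Then $End^\wedge(T)$ is a locale.
\end{proposition}

\begin{proof}
Let $w=[Y,y,\xi]$, and regard $y$ and $\xi$ as arrows of $(\Mod B)_r$. By lemma \ref{cartesian} and \eqref{mate}, we have $T\Delta(y)\leq y\otimes y$ and $\xi\circ T\nabla\leq\xi\otimes\xi$. Since $1\leq\nabla\Delta$ and $1\leq\top d$,
$$
w\leq[Y\otimes Y,\,T\Delta(y),\,\xi\circ T\nabla]\leq w^2,\qquad\quad w\leq[I,\,Td(y),\,\xi\circ T\top]\leq1 .
$$
The conditions $w\leq w^2$ and $w\leq1$ are stable under suprema, so they hold for all elements.
\end{proof}

\begin{para}\label{iso} {\bf Two fiber functors.}
We denote the resulting groupoid by $G(T)$. Let $T'$ be a second tensor fiber functor, over a locale $B'$. Then $T\times T'$ is one over $B\times B'$. Its groupoid has space of objects $\overline{B}\sqcup\overline{B'}$, and its restrictions to the two summands are $G(T)$ and $G(T')$. The arrows from the second summand to the first form a space $Iso(T,T')$, with locale $\int^YTY\otimes(T'Y)^\wedge=T_!T'^*B'$. Inversion identifies it with $Iso(T',T)$.

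\emph{If $T'$ is open and faithful, then $Iso(T,T')\to\overline{B}$ is an open surjection.} Indeed, the inverse image of this map is $T_!\eta'_{hI}$, where $\eta'$ is the unit of $T'_!\dashv T'^*$. With $\nu'$ as in section \ref{sec:sep}, the module map $T_!\nu'_{hI}$ is a left adjoint and a retraction of it. Taking $T=T'$, we see that $G(T')$ is open.
\end{para}

\begin{para} {\bf Descent.}
A map of spaces is of \emph{effective descent} if spaces over its codomain are equivalent to spaces over its domain with a descent datum. Such maps are stable under pullbacks and finite sums, and they include the split epimorphisms and the open surjections (\cite[VIII]{JT}, \cite[B1.5, C5.1]{Jo}).
\end{para}

\begin{lemma}\label{stack}
If $\overline{D}\to\overline{B}$ is of effective descent, then $(\Mod B)_r$ is equivalent to the category of objects of $(\Mod D)_r$ with a descent datum.
\end{lemma}

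\begin{proof}
The map is a pullback-stable regular epimorphism. So for every locale $N$ over $B$ we have an equalizer
\begin{equation}\label{equalizer}
N\longrightarrow D\otimes_BN\rightrightarrows D\otimes_BD\otimes_BN .
\end{equation}
For $M_1,M_2\in(\Mod B)_r$, the module $Hom_B(M_1,M_2)=M_1^\wedge\otimes_BM_2$ is a locale over $B$ by lemma \ref{cartesian}. Applying \eqref{equalizer} to it shows that the comparison functor is full and faithful.

Let $M'\in(\Mod D)_r$ have a descent datum, and give $M'^\wedge$ the dual one. Both modules are locales over $D$, and isomorphisms of such modules are isomorphisms of locales. Hence $M'\cong D\otimes_BM$ and $M'^\wedge\cong D\otimes_BN$, compatibly with the descent data, for some locales $M$, $N$ over $B$. The evaluation and the coevaluation of $M'$ respect the descent data. By \eqref{equalizer} for $B$, the evaluation restricts to a map $M\otimes_BN\to B$. By \eqref{equalizer} for $N\otimes_BM$, the coevaluation lies in $N\otimes_BM$. The triangular equations hold because $M\to M'$ and $N\to M'^\wedge$ are injective. Thus $M$ has a dual.
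\end{proof}

Let $K$ be a localic groupoid and $f\colon Z\to K_0$ a map. Let $f^*K$ be the induced groupoid, with space of arrows $Z\times_{K_0}K\times_{K_0}Z$. Let $W=K\times_{K_0}Z$ be the space of arrows with source in $Z$, mapped to $K_0$ by the target. When $W\to K_0$ is an open surjection, $f^*K\to K$ is called an \emph{essential equivalence} \cite{Mo}. \emph{Morita equivalence} of open groupoids is the equivalence relation generated by these functors.

\begin{lemma}\label{morita}
If $W\to K_0$ is of effective descent, then the restriction $Rep(K)\to Rep(f^*K)$ is a tensor equivalence.
\end{lemma}

\begin{proof}
This is the usual invariance property of stacks \cite{BP}. The groupoids $K$ and $f^*K$ act on $W$ on opposite sides. The kernel pair of $W\to K_0$ is the action groupoid of $f^*K$, and the kernel pair of the split epimorphism $W\to Z$ is the action groupoid of $K$. Apply lemma \ref{stack} to these two maps and to their pullbacks. It shows that inverse image identifies both $Rep(K)$ and $Rep(f^*K)$ with the category of dualizable $\OO(W)$-modules with commuting actions of the two groupoids. Restricting along the section $Z\to W$ identifies the resulting equivalence with the restriction functor.
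\end{proof}

\begin{example}\label{eight} {\bf A groupoid which is not reconstructed.}
Regard finite posets as spaces whose open parts are the upper sets. Let $G_0$ be the chain $0<1<2<3$. Let $G$ have two loops $1_i$, $g_i$ at each object $i$, with $g_i^2=1_i$, and no other arrows. Order the arrows by
$$
1_0<1_1<1_2<1_3,\qquad\quad g_0<g_2,\quad g_1<g_2,\quad g_1<g_3 .
$$
The structure maps are monotone, so $G$ is a localic groupoid.

Let $M\in Rep(G)$ have a dual basis $(m_x,\xi_x)$, and put $\lambda_{xy}=(1\otimes\xi_y)\rho(m_x)\in\OO(G)$. Then $c(\lambda_{xz})=\bigvee_y\lambda_{xy}\otimes\lambda_{yz}$. So the relations $\lambda(g)=\{(x,y)\mid g\in\lambda_{xy}\}$ depend monotonically on $g$, and $\lambda(gg')=\lambda(g)\lambda(g')$ for composable arrows. Therefore
\begin{align*}
\lambda(g_0)=\lambda(1_0)\lambda(g_0)&\subseteq\lambda(1_1)\lambda(g_0)=\lambda(g_1)\lambda(g_1)\lambda(g_0)\\
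&\subseteq\lambda(g_3)\lambda(g_2)\lambda(g_2)=\lambda(g_3)\lambda(1_2)\subseteq\lambda(g_3)\lambda(1_3)=\lambda(g_3).
\end{align*}
Any $m\in M$ and $\xi\in M^\wedge$ occur in some dual basis: add the pairs $(m,0)$ and $(0,\xi)$. Hence every coefficient $(1\otimes\xi)\rho(m)$ containing $g_0$ contains $g_3$. The open part $\{g_0,g_2\}$ is not a supremum of coefficients, so $\theta$ is not surjective.
\end{example}

\section{The main theorems}\label{sec:main}

\begin{theorem}[Recognition]\label{recognition}
Let $B$ be an algebra in $\sll$, and $(\Mod B)_0$ a full subcategory of $(\Mod B)_r$ closed under isomorphisms. Let $\A$ be a bounded $\sll$-category and $T\colon\A\to(\Mod B)_0$ a separable $\sll$-functor, for example an open and faithful one. Put $L=End^\wedge(T)$.
\begin{enumerate}
\item The lifting $\wT$ is full and faithful, and exhibits $Cmd_r(L)$ as the Cauchy completion of $\A$.
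\item The lifting $\wT\colon\A\to Cmd_0(L)$ is an equivalence provided that

$(*)$ $\A$ has coproducts, and an idempotent $p$ of $\A$ splits whenever $Tp$ splits in $(\Mod B)_0$.
\item If $(\Mod B)_0$ is closed under coproducts, as the discrete modules are, then $(*)$ is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 follows from \ref{cauchy} and proposition \ref{comonadic}. Assume $(*)$, and let $N\in Cmd_0(L)$. By item 1, $N$ is a retract of some $\bigoplus_i\wT C_i\cong\wT Y$, and the corresponding idempotent is $\wT p$ for an idempotent $p$ of $Y$. Since $Tp$ splits through $UN$, the idempotent $p$ splits through some $Z$, and then $\wT Z\cong N$. For item 3, the pair $(Cmd_0(L),U)$ satisfies $(*)$, because coproducts and splittings of comodules are computed in $\Mod B$.
\end{proof}

\begin{corollary}[The conjecture of Dubuc and Szyld]\label{conjecture}
Let $\A$ be bounded and $T\colon\A\to(\Mod B)_0$ open and faithful. Then $\wT$ is an equivalence in each of the following cases:
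\begin{enumerate}
\item $\A$ is Cauchy complete;
\item $B$ is a locale, $(\Mod B)_0\cong Rel(shB)$ consists of the discrete modules, $\A$ has coproducts and an involution preserved by $T$, and the symmetric idempotents of $\A$ split.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition $(*)$ is clear in the first case. In the second it follows from lemma \ref{symmetric}: the action of $T$ on arrows has a left adjoint, so it preserves infima.
\end{proof}

The second case contains \cite[6.4, 6.7]{DS}, and its proof does not use descent for topoi.

\begin{example}
The statement \cite[6.10]{DS}, which has no completeness hypothesis, is false even when $\A$ has coproducts. Let $B=\Omega$, and let $T$ be the inclusion in $Rel$ of the full subcategory $\A$ of sets which are empty or infinite. Then $\A$ is bounded and has coproducts, and $T$ is open, being full and faithful. As $\A$ generates $Rel$, we have $L=\Omega$ and $Cmd_0(L)=Rel$. The singleton is not in the essential image of $\wT$.
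\end{example}

\begin{theorem}[Duality]\label{duality}
Let $B$ be an algebra in $\sll$. The constructions $(\A,T)\mapsto End^\wedge(T)$ and $L\mapsto(Cmd_r(L),U)$ are mutually inverse, up to equivalence and isomorphism, between
\begin{itemize}
\item bounded Cauchy complete $\sll$-categories with a separable fiber functor over $B$, and
\item coseparable \cog s over $B$.
\end{itemize}
Open faithful functors correspond to open \cog s. In particular, every open localic groupoid $G$ is isomorphic to $G(U)$, where $U$ is the forgetful functor of $Rep(G)$.
\end{theorem}

\begin{proof}
In one direction use proposition \ref{Lcosep} and theorem \ref{recognition}. In the other use lemma \ref{Usep} and proposition \ref{reconstruction}. The last assertion follows from proposition \ref{RepG} and \ref{hopf}.
\end{proof}

By example \ref{eight}, the hypotheses on $L$ and on $G$ cannot be dropped. Over Sets every localic group is open, and the sup-lattices with a dual are the completely distributive lattices \cite{RW}. So in the neutral case the theorem has no exceptions, and the recognition criterion is exact:

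\begin{corollary}\label{groups}
Over Sets, every localic group is the Tannakian group of its category of representations on completely distributive lattices. If $\A$ is bounded, Cauchy complete, rigid and cartesian, and $T$ is a tensor fiber functor over $\Omega$, then $\wT\colon\A\to Rep(G(T))$ is an equivalence if and only if $T$ is open and faithful. \qed
\end{corollary}

\begin{theorem}[Intrinsic characterization]\label{intrinsic}
Let $\A$ be a tensor $\sll$-category.
\begin{enumerate}
\item $\A$ is tensor equivalent to $Cmd_r(L)$, for some coseparable commutative Hopf algebroid $L$, if and only if it is bounded, Cauchy complete and rigid.
\item $\A$ is tensor equivalent to $Rep(G)$, for some open localic groupoid $G$, if and only if it is bounded, Cauchy complete, rigid and cartesian.
\item Two open localic groupoids $G$ and $G'$ are Morita equivalent if and only if $Rep(G)$ and $Rep(G')$ are equivalent as tensor $\sll$-categories.
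\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in 1 and 2 are necessary by \ref{hopf} and propositions \ref{reconstruction} and \ref{RepG}. Conversely, take the fiber functor $T$ of proposition \ref{existence}. By theorem \ref{recognition}, $\wT\colon\A\to Cmd_r(L)$ is a tensor equivalence, and $L$ is coseparable by proposition \ref{Lcosep}. In the cartesian case $L=\OO(G(T))$ by proposition \ref{Llocale}, and $G(T)$ is open by \ref{iso}.

In 3, lemma \ref{morita} gives one implication. For the other, identify the two categories. By theorem \ref{duality}, the forgetful functors are two open faithful tensor fiber functors $T$, $T'$ on this category, with $G\cong G(T)$ and $G'\cong G(T')$. Let $K=G(T\times T')$. By \ref{iso}, each of the four parts of the space of arrows of $K$ is mapped, by the source and by the target, onto the corresponding summand of $K_0$ by an open surjection. So $K$ is open, and the inclusions $G\to K\leftarrow G'$ are essential equivalences.
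\end{proof}

\begin{para} {\bf Recognition beyond separability.}
Let $\A$ be bounded, Cauchy complete, rigid and cartesian. A tensor fiber functor $T$ over a locale is a \emph{cover} if $Iso(T,T')\to\overline{B'}$ is of effective descent for some open faithful tensor fiber functor $T'$ over a locale $B'$. By \ref{iso}, open faithful functors are covers.
\end{para}

\begin{theorem}\label{covers}
If $T$ is a cover, then $\wT\colon\A\to Rep(G(T))$ is an equivalence.
\end{theorem}

\begin{proof}
Let $K=G(T\times T')$. The liftings of $T$ and $T'$ are the composites of the lifting $\A\to Rep(K)$ with the restrictions to $G(T)$ and to $G(T')$. For the inclusion $\overline{B}\to K_0$, the map $W\to K_0$ is the sum of a split epimorphism and $Iso(T,T')\to\overline{B'}$. For the inclusion $\overline{B'}\to K_0$, it is the sum of a split epimorphism and the open surjection $Iso(T,T')\to\overline{B}$. By lemma \ref{morita}, both restrictions are equivalences. The lifting of $T'$ is an equivalence by theorem \ref{recognition}. Hence so is $\A\to Rep(K)$, and so is $\wT$.
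\end{proof}

\begin{remark}\label{topoi}
Let $\A$ be the Cauchy completion of $Rel(\E)$, for a Grothendieck topos $\E$. It is rigid, and cartesian by lemma \ref{cartesian}. Let $T$ and $T'$ come from localic points $q$ and $q'$ of $\E$, with $q'$ an open surjection. The space $Iso(T,T')$ is the pullback of $q$ and $q'$ \cite[section 5]{DS}. So $T$ is a cover whenever the pullback of $q$ along $q'$ is an open, proper or triquotient surjection \cite{MV}, \cite{Pl}. By lemma \ref{symmetric}, theorem \ref{covers} then restricts to the equivalence $Rel(\E)\simeq Cmd_0(L)$ known in these cases.

A cover need not be separable. For the proper surjection $[0,1]\sqcup[1,2]\to[0,2]$, an $\OO([0,2])$-linear retraction of the inverse image would send the two summands to open parts of $[0,1)$ and of $(1,2]$, and these do not cover $[0,2]$. By proposition \ref{trace}, in this example recognition holds for the dualizable comodules and fails for the category of all comodules.
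\end{remark}

\end{document}
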